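# Vector bundles with the same theta divisor

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge 2$, and $J^d$ the variety of line bundles of degree $d$ on $C$. A vector bundle $E$ of degree $0$ *has a theta divisor* if
$$\Theta_E=\{L\in J^{g-1}\mid H^0(E\otimes L)\ne 0\}$$
is not all of $J^{g-1}$. This locus is then a determinantal divisor. It belongs to $|r\Theta|$ when $E$ has rank $r$ and trivial determinant, whence the theta map
$$\theta:\mathcal{SU}_C(r)\dashrightarrow |r\Theta|$$
on the moduli space of such semi-stable bundles, which has dimension $(g-1)(r^2-1)$. We study the largest dimension $d(r)$ of a fibre of $\theta$. Fibres are always taken in the open set where $\theta$ is defined.

In genus 2, Beauville proved that $\theta$ is generically finite, and used symplectic bundles to show that $d(r)\ge[\frac r2]-1$ ([B1], Theorem A). Later work deals with the general fibre: its description in genus 2 [B-V1], its cardinality for $g=2$, $r=4$ [P], and generic injectivity for general curves of large genus [B-V2], [H-H]. As far as we know, the linear lower bound has not been improved, no upper bound has been given, and no positive-dimensional fibre has been found for $g\ge3$. We will see that $d(r)$ is quadratic in $r$. In genus 2 the largest fibres have asymptotically half the dimension of the moduli space:

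**Theorem A.** – *For every curve of genus $2$ and every $r\ge 7$,*
$$\binom{r-3}{2}\le d(r)\le\binom{r-1}{2}.$$

Both inequalities are special cases of results valid in any genus. Let $\rho$ be the smallest rank of a semi-stable bundle of degree $0$ on $C$ without theta divisor. By Raynaud [R] we have $\rho\le g^g$, and $\rho=4$ if $g=2$ (see also [B2]).

**Theorem B.** – *For every curve $C$ and every $r\ge\rho+3$, some fibre of $\theta$ contains a variety of stable bundles of dimension $(g-1)\binom{r-\rho}{2}+r-\rho$.*

For the upper bound, let $Q_K$ be the dual of the kernel of the evaluation map $H^0(K)\otimes\mathcal O_C\to K$, and put
$$h_K(E)=\min_{L\in J^{g-3}}h^0(E^*\otimes Q_K\otimes L).$$

**Theorem C.** – *Let $Z$ be an irreducible component of a fibre of $\theta$, and $E$ the polystable bundle given by a general point of $Z$. Then*
$$\dim Z\le (g-1)\binom r2-r+1+\frac r2\,h_K(E)\qquad\text{and}\qquad \dim Z\le \frac{g}{g+2}\,(g-1)r^2 .$$
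*If $C$ is hyperelliptic, then $h_K(E)=0$, so that $d(r)\le(g-1)\binom r2-r+1$.*

Thus on every hyperelliptic curve
$$d(r)=\tfrac12\dim\mathcal{SU}_C(r)+O(r).$$
For the other curves we prove only that the ratio $d(r)/\dim\mathcal{SU}_C(r)$ lies asymptotically between $\frac12$ and $\frac g{g+2}$. We do not know whether it tends to $\frac12$ (see Remark 3.6).

The lower bound comes from the base points of $\theta$. When a bundle without theta divisor is placed in the middle of a filtration, most of the extension classes have no effect on $\Theta_E$ (§1).

For the upper bound we lift the tangent space of a fibre to a quadratic vector space, in a way which depends on a point of $J^g$. The lifts are mutually orthogonal, because their scalar products are holomorphic functions on $J^g$ (§2). A slope inequality on $J^g$ then bounds their dimension (§3). We use Tyurin's description of a bundle as a modification of a trivial one ([T], see also [K]), and the method of Ein and Lazarsfeld [E-L], extended to higher rank by Hein and Ploog [H-P], for bounding slopes in Picard sheaves.

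*Notations*: $K$ is the canonical bundle of $C$. For $E$ of degree $0$ we put $h(E)=\min_{L\in J^{g-1}}h^0(E\otimes L)$; by Serre duality $h(E^*)=h(E)$. Semi-stable bundles of degree $0$ form an abelian category, and "factor" means Jordan–Hölder factor in this category. If $E$ has a theta divisor, then $E$ is semi-stable, its factors have theta divisors, and these add up to $\Theta_E$.

## 1. Large fibres

In this section we prove Theorem B.

**Lemma 1.1.** – *There is a stable bundle $R$ of rank $\rho$ and degree $0$ with $h(R)=1$.*

*Proof*: A semi-stable bundle of rank $\rho$ and degree $0$ with $h>0$ is stable, since one of its factors has no theta divisor. Choose such a bundle $R$ with $h=h(R)$ minimal, and assume $h\ge2$. Fix $L\in J^{g-1}$ with $h^0(R\otimes L)=h$.

There is a subsheaf $R'\subset R$ of colength 1 with $h^0(R'\otimes L)=h-1$, hence $h^1(R'\otimes L)=h$. The same operation on the Serre dual gives a bundle $R''\supset R'$ of degree $0$ with $h^1(R''\otimes L)=h-1$. For all $L'\in J^{g-1}$ we have $h^0(R''\otimes L')\ge h^0(R'\otimes L')\ge h-1$, so $h(R'')=h-1$. A non-zero subsheaf of $R''$ of rank $<\rho$ meets $R'$ in a subsheaf of degree $\le-1$, so $R''$ is semi-stable. This contradicts the choice of $R$. ∎

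(1.2) Fix such a bundle $R$, and general line bundles $A\in J^{-1}$, $B\in J^1$. The spaces $\operatorname{Hom}(A,R)$, $\operatorname{Hom}(R,B)$ and $\operatorname{Hom}(A,B)$ have dimension $\le1$, and the last one is zero unless $g=2$. General classes $e\in\operatorname{Ext}^1(R,A)$ and $e'\in\operatorname{Ext}^1(B,R)$ have the following properties.

(i) For $L$ general in $J^{g-1}$, the maps of one-dimensional spaces $e:H^0(R\otimes L)\to H^1(A\otimes L)$ and $e':H^0(B\otimes L)\to H^1(R\otimes L)$ are bijective.

(ii) For $s:A\to R$ non-zero, $e\circ s\ne0$. For $s:R\to B$ non-zero, $s\circ e'\neq0$. For $s:A\to B$ non-zero, $e'\circ s\ne 0$ and $s\circ e\ne0$.

Indeed each condition asks that $e$ or $e'$ avoid the kernel of a map induced on $H^1$ by a generically surjective homomorphism of bundles. Such a map is onto, and in each case its target is non-zero. (In the last two cases $g=2$, and $h^1(R\otimes A^{-1})=h^1(R^*\otimes B)=1$.)

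Let $0\to A\to F\to R\to0$ be the extension with class $e$. Lift $e'$ to $\operatorname{Ext}^1(B,F)$, and let $0\to F\to E_0\to B\to0$ be the corresponding extension. By (i), $E_0$ has a theta divisor. Choose $p\in C$ such that neither $A(p)$ nor $B(-p)$ is a factor of $E_0$.

**Lemma 1.3.** – *If $E'\ne0$ is a sub-bundle of degree $0$ of $E_0$, the map $E'\to B$ does not vanish at $p$. If $E''\neq 0$ is a quotient bundle of degree $0$, the map $A\to E''$ does not vanish at $p$.*

*Proof*: If $E'\to B$ vanishes at $p$, it factors through $B(-p)$, hence is zero. So $E'\subset F$. The map $E'\to R$ is not onto, since $R$ has no theta divisor; it is therefore zero, since $R$ is stable. Then $E'\subset A$, which is impossible. The second assertion is dual. ∎

(1.4) Put $m=r-\rho-2\ge1$, and choose general line bundles $L_1,\dots,L_m$ of degree $0$. Starting with $A_0=A$, take arbitrary extensions
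$$0\to A_{i-1}\to A_i\to L_i\to0\qquad(1\le i\le m).$$
Let $G$ be the extension of $R$ by $A_m$ deduced from $F$ by the inclusion $A\subset A_m$. We have $F\subset G$ and $G/A=R\oplus(A_m/A)$. Finally take any extension
$$0\to G\to E\to B\to0$$
whose class maps to $e'$ in $\operatorname{Ext}^1(B,R)$. These classes form an affine space under $\operatorname{Ext}^1(B,A_m)$.

The bundles $E$ have rank $r$, degree $0$ and a fixed determinant. Since $\operatorname{Hom}(L_i,A_{i-1})$ and $\operatorname{Hom}(B,G)$ vanish, they form a family over a tower of affine bundles $\Pi$. By Riemann–Roch,
$$\dim \Pi=\sum_{i=1}^m\bigl(i(g-1)+1\bigr)+(m+1)g+1=(g-1)\binom{m+2}2+2m+2 .$$
After a twist which makes the determinant trivial, Theorem B follows from:

**Proposition 1.5.** – a) *The bundles of the family $\Pi$ all have the same theta divisor.*

b) *Each isomorphism class occupies a subset of $\Pi$ of dimension $\le m$.*

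c) *The general bundle of the family is stable.*

*Proof*: a) Let $L\in J^{g-1}$ be as in (i), with $H^0(L_i\otimes L)=0$ for all $i$. Then $H^0(A_m\otimes L)=0$ and $H^1(A_m\otimes L)=H^1(A\otimes L)$. The condition on $e$ gives $H^0(G\otimes L)=0$, and the condition on $e'$ gives $H^0(E\otimes L)=0$. These line bundles $L$ form an open set which does not depend on the point of $\Pi$. So $\Theta_E$ is supported in a fixed divisor, and it is constant because $\Pi$ is connected.

b) Let $s:A\to E$ be a homomorphism. Its projection to $B$ lifts to $E/A_m$, so it is zero by (ii). As $\operatorname{Hom}(A,L_i)=0$, $s$ takes values in $F$. Its projection to $R$ is then zero, again by (ii). Thus $\operatorname{Hom}(A,E)=\mathbb C$. Likewise a homomorphism $E\to B$ vanishes on $A$ by (ii), then on $A_m$, then on $G/A_m=R$ by (ii). Thus $\operatorname{Hom}(E,B)=\mathbb C$.

An isomorphism between two members of the family therefore preserves $A$ and $G$. The factors of $G/A$ are distinct, so it also preserves $F$ and the $A_i$. It acts by scalars on $A$, $R$, $B$ and the $L_i$, and the first three scalars are equal because $e$ and $e'$ are non-zero. Hence the two points of $\Pi$ lie in the same orbit of the torus $(\mathbb C^*)^m$ which rescales the maps $A_i\to L_i$.

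c) The family contains $E_*=E_0\oplus L_1\oplus\dots\oplus L_m$. Near $p$, choose a coordinate $z$ and trivializations of $A$, $B$ and the $L_i$. They define a nilpotent local endomorphism $\nu$ of $E_*$, with components
$$E_0\to B\cong L_m,\qquad L_{i+1}\cong L_i,\qquad L_1\cong A\subset E_0 .$$
Regluing $E_*$ near $p$ by $1+t\nu/z$ gives a curve in $\Pi$. Its Kodaira–Spencer class $v$ at $t=0$ is the class of the principal part $\nu/z$.

Suppose that no bundle on this curve is stable. After a base change $t=\tau^q$, the properness of the Quot scheme gives a non-zero proper sub-bundle $\mathcal E'$ of degree $0$ in our family $\mathcal E$ over $\mathbb C[[\tau]]$. The $L_i$ are distinct and are not factors of $E_0$. So the special fibre of $\mathcal E'$ is
$$E'=E_0'\oplus\bigoplus_{i\in I}L_i,$$
with $E_0'\subset E_0$ of degree $0$ and $I\subset\{1,\dots,m\}$.

The family $\mathcal E$ is constant modulo $\tau^q$. Let $j\notin I$. The projection $\mathcal E/\tau^q\to L_j\otimes\mathbb C[\tau]/(\tau^q)$ vanishes on $\mathcal E'/\tau^q$, which does not have $L_j$ as a factor. The obstruction to extending this projection to the next order is $\mathrm{pr}_j\circ v\in\operatorname{Ext}^1(E_*,L_j)$. On $\mathcal E'$ the projection extends by zero, so $\mathrm{pr}_j\circ v$ vanishes on $E'$.

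If $j<m$, this forces $j+1\notin I$, because $H^0(L_{j+1}^{-1}\otimes L_j(p))=0$. If $j=m$, it forces $E'_0=0$ by Lemma 1.3. Indeed $H^0(E_0'^*\otimes L_m(p))=0$, since $L_m((g-1)p)\notin\Theta_{E_0^*}$. Dually, $1\in I$ forces $E_0'=E_0$.

Thus $I=\{1,\dots,i\}$ for some $i\geq 0$. If $i<m$, then $E_0'=0$, hence $i=0$ and $E'=0$. If $i=m$, then $E'=E_*$. Both cases are excluded, so $\Pi$ contains a stable bundle. ∎

## 2. Isotropic subspaces

(2.1) In this section and the next we consider a family of stable bundles of rank $r$ and degree $0$, all with the same theta divisor $D$. It is parameterized by a smooth irreducible variety $Z$ of dimension $k$, and its Kodaira–Spencer map is injective. We make no assumption on $D$, which may be non-reduced. We put $n=(g-1)r^2$.

Let $J^\circ\subset J^g$ be the open set of those $N$ such that $N(-x)\notin D$ for general $x\in C$. Its complement has codimension $\ge2$. Indeed, if it contained a prime divisor $Y$, then $Y-x$ would be a component of $D$ for all $x$, so $Y$ would be invariant under all translations.

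For $N\in J^\circ$ and $E\in Z$, the space $W=H^0(E\otimes N)$ has dimension $r$, and evaluation gives an exact sequence
$$0\to W\otimes\mathcal O_C\xrightarrow{\ M\ }E\otimes N\to\mathcal T\to0$$
with $\mathcal T$ of length $gr$. The support of $\mathcal T$ is $\{x\mid N(-x)\in D\}$. Hence *for fixed $N$, the divisor of $\det M$ is constant along $Z$.* Let $\varepsilon\ge gr$ be the minimum of $\dim\operatorname{End}(\mathcal T)$, and $S^\circ\subset J^\circ\times Z$ the open set where it is attained.

We fix a point $E$ in the projection of $S^\circ$ to $Z$, and write $T\subset H^1(\mathcal End\,E)$ for the tangent space to $Z$ there. We also fix a form $\alpha\in H^0(K)$ with reduced divisor $\Sigma$. The space
$$V=\bigoplus_{z\in\Sigma}(\mathcal End\,E\otimes K)_z$$
has dimension $2n$, and carries the non-degenerate symmetric form
$$\langle c,c'\rangle=\sum_{z\in\Sigma}\operatorname{Res}_z\frac{\operatorname{tr}(cc')}{\alpha}.$$
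Let $\kappa:V\to H^1(\mathcal End\,E)$ send $c$ to the class of the principal parts $c/\alpha$.

Let $U\subset J^\circ$ be the dense open set of those $N$ such that $(N,E)\in S^\circ$ and $\mathcal T$ vanishes on $\Sigma$. For $N\in U$ and $P\in H^0(K)\otimes\operatorname{End}W$, put
$$c(P)=(MPM^{-1})|_\Sigma\in V .$$
This vanishes if and only if $P\in\alpha\otimes\operatorname{End}W$. So the $c(P)$ form a subspace $\Lambda_N\subset V$ of dimension $n$, which is isotropic by the residue theorem.

**Proposition 2.2.** – *There are subspaces $I_N\subset\Lambda_N$ $(N\in U)$, of dimension $k+\varepsilon-1$, such that $\langle I_N,I_{N'}\rangle=0$ for all $N,N'\in U$.*

We need two local lemmas. The first is a form of a classical fact: the Kirillov–Kostant form of an adjoint orbit becomes regular when one adds an invariant flag (compare [C-G], ch. 3).

**Lemma 2.3.** – *Let $X$ be a square matrix of holomorphic functions on a connected manifold $S$, and $\delta,\delta'$ holomorphic vector fields on $S$. On the open set $S'$ where the centralizer of $X$ has minimal dimension, assume that the equations $\delta X=[a,X]$ and $\delta'X=[a',X]$ can be solved. Then the function $\operatorname{tr}(a\,\delta'X)$ extends holomorphically to $S$.*

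*Proof*: The function equals $\operatorname{tr}(X[a,a'])$ and does not depend on the choice of $a,a'$. These can be chosen holomorphic locally on $S'$. By Hartogs' theorem it suffices to work near a general point of a divisor $t=0$ contained in $S\smallsetminus S'$.

On a cover $t=\tau^q$ the eigenvalues $b_1,b_2,\dots$ of $X$, repeated according to multiplicity, are holomorphic. They are killed by $\delta$ and $\delta'$. Outside codimension 2, the kernels of the sheaf maps $(X-b_1)\cdots(X-b_j)$ form a flag of sub-bundles. This flag is preserved by $\delta-a$ and $\delta'-a'$.

Let $\gamma$ be a holomorphic frame adapted to the flag. Then $Y=\gamma^{-1}X\gamma$ is block triangular, with scalar diagonal blocks. Put $\varphi=\gamma^{-1}\delta\gamma$ and $\pi=\varphi-\gamma^{-1}a\gamma$, and define $\varphi',\pi'$ similarly. The matrices $\pi,\pi'$ are block triangular, so $\operatorname{tr}(Y[\pi,\pi'])=0$. Moreover $\delta Y=[Y,\pi]$ and $\delta'Y=[Y,\pi']$. Therefore
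$$\operatorname{tr}(X[a,a'])=\operatorname{tr}\bigl(Y[\varphi-\pi,\varphi'-\pi']\bigr)=\operatorname{tr}\bigl(Y[\varphi,\varphi']-\delta Y\,\varphi'+\delta'Y\,\varphi\bigr).$$
The right-hand side is the value on $(\delta,\delta')$ of a holomorphic 2-form on the cover. In each term of that form $d\tau$ occurs at most once. Our function is thus $O(|t|^{-1+1/q})$, so its singularity along $t=0$ is removable. ∎

Now let $s_0$ be any point of $J^\circ\times Z$, and $b$ a point in the support of the corresponding sheaf $\mathcal T$. Take a small disk $\Delta$ around $b$, then a small neighbourhood $S$ of $s_0$. After choosing frames we view $M$ as a holomorphic matrix on $\Delta\times S$, invertible near $\partial\Delta\times S$. Let $\delta,\delta'$ be local vector fields on $Z$.

**Lemma 2.4.** – *At each point of $S\cap S^\circ$ we can write $\delta M=xM+My$, with $x,y$ holomorphic matrices on $\Delta$. The function*
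$$\psi=\frac1{2\pi i}\oint_{\partial\Delta}\alpha\operatorname{tr}(y\,M^{-1}\delta'M)$$
*does not depend on the choice of $x,y$, and extends holomorphically to $S$.*

*Proof*: Suppose first that the equation is solvable, and likewise $\delta'M=x'M+My'$. Two choices of $y$ differ by a matrix $w$ with $MwM^{-1}$ holomorphic. Then
$$\operatorname{tr}(wM^{-1}\delta'M)=\operatorname{tr}(MwM^{-1}x')+\operatorname{tr}(wy')$$
is holomorphic, so $\psi$ is well defined.

Neither the solvability nor $\psi$ changes if we add an identity block to $M$. Let $\gamma$ be an invertible holomorphic matrix on $\Delta\times S$. Replacing $M$ by $\gamma M$, resp. $M\gamma$, preserves solvability, and adds to $2\pi i\,\psi$ the integral over $\partial\Delta$ of
$$\alpha\operatorname{tr}(\delta M\,M^{-1}\gamma^{-1}\delta'\gamma),\qquad\text{resp.}\qquad\alpha\operatorname{tr}(\delta\gamma\,\gamma^{-1}M^{-1}\delta'M).$$
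These integrals are holomorphic on $S$. Finally $\psi$ is linear in $\alpha$, and any germ of 1-form is a difference of two non-vanishing ones. So we may assume $\alpha=dz$ for a coordinate $z$ on $\Delta$.

The direct image of $\mathcal T|_{\Delta\times S}$ is a free $\mathcal O_S$-module. Let $X$ be the matrix of multiplication by $z$ on it. Then $M$ and $z-X$ are free resolutions of the same module over the local ring of $\Delta\times S$ at $(b,s_0)$. Each of them is the sum of the minimal resolution and an identity block. By the preceding remarks we may assume $M=z-X$.

For fixed $N$, the characteristic polynomial of $X$ is constant along $Z$. There are finitely many conjugacy classes with this polynomial, and none lies in the closure of another of the same dimension. So on the set $S'$ of Lemma 2.3, which contains $S\cap S^\circ$, the class of $X$ is locally constant along $Z$. Hence $\delta X=[a,X]$ for some $a$, and similarly for $\delta'$. We can take $x=a$ and $y=-a$. This gives $\psi=\operatorname{tr}(a\,\delta'X)$, and Lemma 2.3 applies. ∎

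(2.5) *Construction of $I_N$.* Let $N\in U$. Let $\mathcal Y$ be the space of germs of sections of $\operatorname{End}W\otimes\mathcal O_C$ along the support of $\mathcal T$. It contains
$$\mathcal Y_0=\{y\mid MyM^{-1}\text{ is holomorphic}\}\ \supset\ \mathcal Y_1=\{y\mid yM^{-1}\text{ is holomorphic}\}.$$
We have $\mathcal Y_0/\mathcal Y_1\cong\operatorname{End}(\mathcal T)$ and $\dim\mathcal Y/\mathcal Y_1=gr^2$. The map
$$H^0(K)\otimes\operatorname{End}W\to\mathcal Y/\mathcal Y_1,\qquad P\mapsto P/\alpha,$$
is injective, because $H^0(E^*\otimes N^{-1}\otimes K)=0$. It is therefore bijective.

For $\xi\in T$, let $\delta_\xi$ be the derivative along $\xi$. Consider the pairs $(\xi,P)$ such that, near the support of $\mathcal T$,
$$\delta_\xi M=xM+M\,(P/\alpha)\quad\text{with $x$ holomorphic.}$$
By Lemma 2.4 every $\xi$ occurs, so these pairs form a vector space of dimension $k+\varepsilon$. Let $I_N$ be its image under $(\xi,P)\mapsto c(P)$. A change of frames only modifies $x$ and adds an element of $\alpha\otimes\operatorname{End}W$ to $P$, so $I_N$ is well defined.

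The matrix $M$ is a transition matrix for $E\otimes N$. With the appropriate sign convention, the Kodaira–Spencer class $\xi$ is therefore the class of the principal parts $-\delta_\xi M\,M^{-1}$. The rational section $MPM^{-1}/\alpha$ of $\mathcal End\,E$ has principal parts $c(P)/\alpha$ along $\Sigma$, and $\delta_\xi M\,M^{-1}$ elsewhere. Hence $\kappa(c(P))=\xi$.

In particular $\kappa(I_N)=T$. If $c(P)=0$, then $\xi=0$ and $MPM^{-1}/\alpha$ is an endomorphism of $E$, hence a scalar. So $\dim I_N=k+\varepsilon-1$.

(2.6) *End of the proof of Proposition* 2.2. Fix $\xi\in T$, and $c'\in V$ such that $\xi'=\kappa(c')$ lies in $T$. For $N\in U$ choose $c=c(P)\in I_N$ with $\kappa(c)=\xi$, and put $\beta(N)=\langle c,c'\rangle$. We claim that $\beta(N)$ depends neither on $c$ nor on $N$.

Let $N_0\in J^\circ$. Take disks $\Delta_b$ around the points of the support of $\mathcal T$ at $(N_0,E)$, as in Lemma 2.4. Extend $\xi,\xi'$ to vector fields $\delta,\delta'$. For $N$ near $N_0$, add the principal parts $c'/\alpha$ along $\Sigma$ and $\delta'M\,M^{-1}$ on the $\Delta_b$. These Cousin data depend holomorphically on $N$, and their class is $\xi'-\xi'=0$. They are thus the principal parts of a meromorphic section $u$ of $\mathcal End\,E$, which can be chosen holomorphic in $N$. On $\Delta_b$ we have
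$$u=\delta'M\,M^{-1}+v,\qquad\text{with }\alpha v\text{ holomorphic.}$$

Assume moreover $N\in U$, and put $y=P/\alpha$. The residue theorem gives
$$\beta(N)=\sum_{\Sigma}\operatorname{Res}\operatorname{tr}(MPM^{-1}u)=-\sum_{\operatorname{Supp}\mathcal T}\operatorname{Res}\,\alpha\operatorname{tr}(MyM^{-1}u).$$
Near the support of $\mathcal T$, $u$ is the sum of $My'M^{-1}$ and a holomorphic matrix, with $y'$ holomorphic. So the last sum is unchanged when we add an element of $\mathcal Y_0$ to $y$. We may therefore replace $y$ by the matrix of Lemma 2.4, which is holomorphic on all of $\Delta_b$. The form $\alpha\operatorname{tr}(MyM^{-1}u)$ then has no pole on $\Sigma\cap\Delta_b$. Using $MyM^{-1}=\delta M\,M^{-1}-x$, we get
$$\beta(N)=-\sum_b\Bigl(\psi_b(N,E)+\frac1{2\pi i}\oint_{\partial\Delta_b}\alpha\operatorname{tr}(\delta M\,M^{-1}v)\Bigr).$$
This does not involve $c$, and by Lemma 2.4 it is holomorphic near $N_0$. So $\beta$ extends holomorphically to $J^\circ$, then to $J^g$ by Hartogs' theorem. It is therefore constant, as claimed.

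Now let $c\in I_N$ and $c'\in I_{N'}$. Choose $c''\in I_{N'}$ with $\kappa(c'')=\kappa(c)$. The claim gives $\langle c,c'\rangle=\langle c'',c'\rangle$, which is zero because $\Lambda_{N'}$ is isotropic. ∎

## 3. The upper bound

(3.1) We keep the notation of §2. For a coherent sheaf $\mathcal S$ on $J^d$ we put $\deg\mathcal S=c_1(\mathcal S)\cdot\Theta^{g-1}/g!$. Its restriction to a general translate of $C$ or $-C$ has degree $g\deg\mathcal S$. Semi-stability refers to this degree, and we disregard subsets of codimension $\ge2$. We will use that tensor products of semi-stable sheaves are semi-stable ([H-L], Theorem 3.1.4), and that $Q_K$ is semi-stable, of rank $g-1$ and slope $2$ [P-R].

For $z\in C$ put $D_z=\{N\in J^g\mid N(-z)\in D\}$. We choose $\alpha$ so that *no two of the divisors $D_z$, $z\in\Sigma$, have a common component.* This holds for $\alpha$ general. Indeed no divisor is invariant under all translations. So the pairs $(z,w)$ for which $D_z$ and $D_w$ have a common component form a set of dimension $\le1$, and only finitely many of them are conjugate under a hyperelliptic involution. Vanishing at two distinct non-conjugate points imposes two conditions on $\alpha$, and our assertion follows.

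Let $\mathcal P$ be a Poincaré bundle on $C\times J^g$, trivial on $\{p\}\times J^g$ for some $p\in C$. Consider the direct images on $J^g$
$$\mathcal W=\mathrm{pr}_*(E\otimes\mathcal P),\qquad\mathcal H=\mathrm{pr}_*(E^*\otimes Q_K\otimes K\otimes\mathcal P^{-1}).$$
Let $\mathcal E_z$ be the restriction of $E\otimes\mathcal P$ to $\{z\}\times J^g$; it has degree $0$. The evaluation $M_z:\mathcal W\to\mathcal E_z$ is injective, and its determinant has divisor $D_z$. So $\mathcal W$ has rank $r$ and slope $-1$.

**Lemma 3.2.** – *The sheaf $\mathcal H$ has rank $(g-1)r$ and slope $-1$. There is an embedding of $\mathcal W\otimes\mathcal H$ in $V\otimes\mathcal O$, with fibre $\Lambda_N$ at $N\in U$. Its saturation $\mathcal L$ satisfies*
$$\deg\bigl(\mathcal L/(\mathcal W\otimes\mathcal H)\bigr)\le 2(g-1)\,\varepsilon/g .$$

*Proof*: The bundle $Q_K$ is the cokernel of $K^{-1}\to H^0(K)^*\otimes\mathcal O_C$. The hyperplane $\alpha^\perp\subset H^0(K)^*$ thus gives an exact sequence
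$$0\to\alpha^\perp\otimes\mathcal O_C\to Q_K\to\mathcal O_\Sigma\to0 .$$
Taking direct images and using Serre duality, we obtain on $J^\circ$
$$0\to\mathcal H\to\bigoplus_{z\in\Sigma}\mathcal E_z^*\otimes K_z\xrightarrow{\ \partial\ }(H^0(K)/\mathbb C\alpha)^*\otimes\mathcal W^*,$$
where $\partial(t)(\omega\otimes s)=\pm\sum_z\operatorname{Res}_z\bigl(\omega\,t(s)/\alpha\bigr)$.

A holomorphic form which vanishes at all points of $\Sigma$ but one is proportional to $\alpha$. So $\partial$ is onto at every point which lies on at most one $D_z$, hence outside codimension 2. This gives the rank and the slope of $\mathcal H$.

The maps $\mathcal W\otimes\mathcal E_z^*\to\mathcal E_z\otimes\mathcal E_z^*$ embed $\mathcal W\otimes\mathcal H$ in $V\otimes\mathcal O$. At $N\in U$, identify each $\mathcal E_z$ with $\mathcal W$. The kernel of $\partial$ becomes $W^*\otimes H^0(K)|_\Sigma$, because $H^0(K)|_\Sigma$ is its own orthogonal in $\bigoplus K_z$. So the fibre of $\mathcal W\otimes\mathcal H$ is $\Lambda_N$.

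Now localize at the generic point of a prime divisor. All the $M_z$ are invertible there, except perhaps one, $M_w$. A section of $\mathcal L$ has the form $(M_zP(z)M_z^{-1})_{z\in\Sigma}$, where $P$ is a rational section of $H^0(K)|_\Sigma\otimes\mathcal End\,\mathcal W$. Since $P(z)$ is regular for $z\ne w$, so is $P(w)$. The section belongs to $\mathcal W\otimes\mathcal H$ if and only if $P(w)M_w^{-1}$ is regular.

Hence $\mathcal L/(\mathcal W\otimes\mathcal H)$ embeds locally in $\mathcal End(\mathcal F_w)$, where $\mathcal F_w=\operatorname{Coker}M_w$. Over a discrete valuation ring this module has the same length as $\mathcal Ext^1(\mathcal F_w,\mathcal F_w)$. The degree to be estimated is thus at most $\sum_{z\in\Sigma}\deg\mathcal Ext^1(\mathcal F_z,\mathcal F_z)$.

On $J^\circ$ we have $\mathcal F_z=R^1\mathrm{pr}_*(E(-z)\otimes\mathcal P)$. For $N$ general, its pull-back by $x\mapsto N(z-x)$ is isomorphic to the sheaf $\mathcal T$ attached to $(N,E)$. The pull-back of $\mathcal Ext^1(\mathcal F_z,\mathcal F_z)$ is then $\mathcal Ext^1(\mathcal T,\mathcal T)$, which has length $\varepsilon$. Each of the $2g-2$ terms of the sum is therefore $\varepsilon/g$. ∎

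The first assertion of the next lemma is, up to duality, contained in [H-P], §1.

**Lemma 3.3.** – *The sheaf $\mathcal W$ is semi-stable. A subsheaf $\mathcal S\subset\mathcal H$ of rank $s$ satisfies*
$$\deg\mathcal S\le-s+h_K(E)\qquad\text{and}\qquad\deg\mathcal S\le-2s/g .$$

*Proof*: Both sheaves have the form $\mathrm{pr}_*(G\otimes\mathcal P)$ on some $J^d$, where $G$ is semi-stable of slope $g-d$. For $\mathcal H$, take $G=E^*\otimes Q_K$ and use the isomorphism $N\mapsto K\otimes N^{-1}$. Let $\mathcal S$ be a subsheaf of rank $s$ of such a direct image. Let $s_1$ be the rank of the evaluation $\mathcal S_N\to(G\otimes N)_x$ for general $(N,x)$.

Pull back by $j:x\mapsto L(x)$, with $L$ general in $J^{d-1}$. The Poincaré bundle becomes $(L\boxtimes\mathcal O_C(-p))(\Gamma)$, where $\Gamma\subset C\times C$ is the diagonal. So $(j^*\mathcal S)(p)$ is a subsheaf of the middle term of
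$$0\to H^0(G\otimes L)\otimes\mathcal O_C\to\mathrm{pr}_{2*}\bigl(\mathrm{pr}_1^*(G\otimes L)(\Gamma)\bigr)\to G\otimes L\otimes K^{-1}.$$
Its intersection with the first term has degree $\le0$. Its image in the last term has rank $s_1$, and that term is semi-stable of slope $1-g$. Therefore
$$g\deg\mathcal S+s\le-(g-1)s_1 .$$

For $\mathcal W$ we have $s_1=s$, which gives the semi-stability. For $\mathcal H$, the kernel of the evaluation at a general point has dimension $h_K(E)$. So $s_1\ge s-h_K(E)$, which gives the first inequality.

Finally $H^0(K)|_\Sigma$ restricts injectively to some set of $g-1$ points of $\Sigma$. By the description of $\mathcal H_N$ in the previous proof, an element of $\mathcal H_N$ which vanishes at these points is zero. The same then holds for $g-1$ general points. So $s\le(g-1)s_1$, which gives the second inequality. ∎

(3.4) *The stable case.* By Proposition 2.2, there is a maximal isotropic subspace $\Lambda\subset V$ which contains all the $I_N$. Put
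$$\mathcal I=(\mathcal W\otimes\mathcal H)\cap(\Lambda\otimes\mathcal O),\qquad\bar{\mathcal I}=\mathcal L\cap(\Lambda\otimes\mathcal O).$$
These two sheaves have the same rank $\ell\ge k+\varepsilon-1$.

The quotient $(\mathcal W\otimes\mathcal H)/\mathcal I$ embeds in $(V/\Lambda)\otimes\mathcal O=\Lambda^*\otimes\mathcal O$. Since $\mathcal L$ is isotropic, its image lies in the annihilator of $\bar{\mathcal I}$. That annihilator has the same rank $n-\ell$, and its degree is $\deg\bar{\mathcal I}$. As $\deg(\mathcal W\otimes\mathcal H)=-2n$, Lemma 3.2 gives
$$-2n-\deg\mathcal I\le\deg\bar{\mathcal I}\le\deg\mathcal I+2(g-1)\varepsilon/g ,$$
that is,
$$-\deg\mathcal I\le n+(g-1)\,\varepsilon/g .\tag{$*$}$$

On the other hand, let $h_i$ and $\mu_i$ be the ranks and slopes of the Harder–Narasimhan quotients of $\mathcal H$. Their tensor products with $\mathcal W$ are semi-stable of slope $\mu_i-1$. Hence
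$$\deg\mathcal I\le\sum \ell_i(\mu_i-1),\qquad\text{with }0\le\ell_i\le rh_i\text{ and }\sum\ell_i=\ell .$$
By Lemma 3.3 we have $\sum_{\mu_i>-1}h_i(\mu_i+1)\le h_K(E)$ and $\mu_i\le-2/g$. So
$$-\deg\mathcal I\ge2\ell-r\,h_K(E)\qquad\text{and}\qquad-\deg\mathcal I\ge(1+2/g)\,\ell .$$
We combine these with $(*)$, and use $k\le\ell-\varepsilon+1$ and $\varepsilon\ge gr$:
$$k\le\frac n2-\frac{g+1}{2g}\,\varepsilon+1+\frac r2h_K(E)\le(g-1)\binom r2-r+1+\frac r2h_K(E),$$
$$k\le\frac{gn-3\varepsilon}{g+2}+1\le\frac g{g+2}(g-1)r^2 .$$

(3.5) *Proof of Theorem* C. Let $Z$ be a component of $\theta^{-1}(D)$. There are finitely many effective divisors $\le D$. So $Z$ is the closure of the image, by direct sum, of a product $Z_1\times\dots\times Z_q$, where $Z_i$ is an irreducible variety of stable bundles of rank $r_i$ and degree $0$ with a fixed theta divisor, and $\sum r_i=r$.

After shrinking $Z_i$ and passing to an étale cover we are in the situation of (2.1), so (3.4) bounds $\dim Z_i$. The functions $(g-1)\binom r2-r+1$ and $r^2$ of $r\geq 1$ are superadditive, and $h_K$ is additive on direct sums. This gives the two inequalities of Theorem C.

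If $C$ is hyperelliptic, $Q_K$ is the sum of $g-1$ copies of the hyperelliptic line bundle. Then $h_K(E)=(g-1)h(E^*)=0$. ∎

Theorem A is the case $g=2$, $\rho=4$ of Theorems B and C.

*Remarks* 3.6. – a) The bundle $Q_K$ has a theta divisor [P-R], so $h_K$ vanishes on line bundles of degree $0$, and therefore on a dense open subset of $\mathcal{SU}_C(r)$. On any curve, a component of a fibre which meets this open set has dimension $\le(g-1)\binom r2-r+1$.

b) For the general bundle $E$ of §1, semi-continuity gives $h_K(E)\le h_K(E_0)$, which does not depend on $r$. On any curve, the components containing these families thus have dimension $\frac12\dim\mathcal{SU}_C(r)+O(r)$. A ratio asymptotically larger than $\frac12$ would require components on which $h_K$ grows linearly with $r$. We have not been able to exclude these when $C$ is not hyperelliptic.

c) The upper bound of Theorem A has a linear analogue. By Charbonnel and Moreau [C-M], the pairs of $r\times r$ matrices which span a space of nilpotent matrices form a variety of dimension $3\binom r2$. Subtracting $\dim PGL_r$ leaves exactly $\binom{r-1}2$.
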